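\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bE}{\overline{\mathcal{E}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\curl}{\nabla\wedge}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of exact controllability for\\
incompressible ideal magnetohydrodynamics in $2$D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rissel proved that planar incompressible ideal magnetohydrodynamics (MHD) is
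globally exactly controllable in a doubly-connected domain, by forces acting
near a cut. This note gives a short, self-contained proof of that theorem in the
original H\"older classes. We solve one uncontrolled problem on the universal
cover of the domain, where a potential flow removes both the magnetic field and
the vorticity from the physical region. The controlled trajectory is then given
by an explicit formula. The equations are never restarted, and no
controllability result for the Euler system is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider a planar, inviscid, perfectly conducting fluid that is to be steered
by forces confined to a small part of its container. For a velocity $u$ and a
magnetic field $B$, abbreviate the momentum and induction operators by
\[
  \cM(u,B):=\partial_t u+(u\cdot\nabla)u-(B\cdot\nabla)B,\qquad
  \cI(u,B):=\partial_t B+(u\cdot\nabla)B-(B\cdot\nabla)u .
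\]
In a bounded domain $\E\subset\R^2$ with outward unit normal $n$, the ideal MHD
system with total pressure $p$ and controls $\xi,\eta$ acting in
$\omega\subset\bE$ reads
\begin{equation}\label{eq:mhd}
  \begin{cases}
    \cM(u,B)+\nabla p=\mathbb{I}_\omega\xi,\qquad \cI(u,B)=\mathbb{I}_\omega\eta
       &\text{in }\E\times(0,T),\\
    \nabla\cdot u=\nabla\cdot B=0 &\text{in }\E\times(0,T),\\
    u\cdot n=B\cdot n=0 &\text{on }\partial\E\times(0,T).
  \end{cases}
\end{equation}
Its global exact controllability in doubly-connected domains is due to
Rissel~\cite{R}. Our purpose is to prove this result more simply.

The main obstacle is that a flow circulating around the cavity of $\E$ brings
back everything it carries away. On the universal cover, which is an infinite
strip, nothing comes back. We place the data on one sheet and let a potential
flow carry them downstream. What stays behind is an irrotational flow without
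magnetic field, and such a flow can be switched off by adjusting the pressure.

\paragraph{Notations.}
An integer $m\ge2$ and $\alpha\in(0,1)$ are fixed, and $\|\cdot\|_{k,\alpha}$
is the norm of $C^{k,\alpha}$. The space $C_*^{m,\alpha}(\bE)$ consists of the
divergence-free $C^{m,\alpha}$ vector fields tangent to $\partial\E$. Let $D$ be
$\bE$, a closed strip or a closed rectangle, and let $[0,T]$ be the time interval
in use. For scalar or vector functions we set
\[
  X^k(D):=\Big\{f \;\Big|\; t\mapsto f(\cdot,t)\text{ is continuous in the
  sup norm on $D$},\ \sup_t\|f(\cdot,t)\|_{k,\alpha}<\infty\Big\}.
\]
This class is stable under products. By interpolation, its elements are
continuous in time with values in $C^k$. Hence, for $k\ge1$, first-order space
derivatives map $X^k$ to $X^{k-1}$, and
\begin{equation}\label{eq:class}
  X^k\subset C^0([0,T];C^{k-1,\alpha})\cap L^\infty((0,T);C^{k,\alpha}).
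\end{equation}
We write $\np f:=(\partial_2f,-\partial_1f)$ and
$\curl v:=\partial_1v_2-\partial_2v_1$, so that $\curl\np f=-\Delta f$. If
$\nabla\cdot V=0$ and $H=\np\psi$, direct differentiation gives
\begin{align}
  \cI(V,H)&=\np(\partial_t\psi+V\cdot\nabla\psi),\label{eq:idI}\\
  \curl\cM(V,H)&=(\partial_t+V\cdot\nabla)(\curl V)-H\cdot\nabla(\curl H).
  \label{eq:idM}
\end{align}

\subsection{Interior controllability}

From now on, $\E$ is the domain between two disjoint nested smooth Jordan curves.
The \emph{cavity} is the interior of the inner curve. The control zone
$\omega\subset\bE$ is relatively open and cuts the domain, in the sense that
\begin{equation}\label{eq:cut}
  \text{for some closed $\Lambda\subset\omega$, no loop in
  $\bE\setminus\Lambda$ winds around the cavity.}
\end{equation}
Let $Z(\E)$ be the space of $L^2$ vector fields that are divergence-free,
curl-free and tangent to $\partial\E$. We call a state
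$(u,B)\in C_*^{m,\alpha}(\bE)^2$ \emph{admissible} if $B$ is $L^2$-orthogonal
to $Z(\E)$.

\begin{theorem}[Main result I of \cite{R}]\label{thm:interior}
Let $T>0$, and let $(u_0,B_0)$ and $(u_T,B_T)$ be admissible. Then there are
controls $\xi,\eta\in X^{m-1}(\bE)$ and a solution $u,B,p\in X^m(\bE)$
of~\eqref{eq:mhd} with
\[
  (u,B)(\cdot,0)=(u_0,B_0),\qquad (u,B)(\cdot,T)=(u_T,B_T).
\]
For these controls and initial data, the solution is unique in
$C^0([0,T];C^{m-1,\alpha})\cap L^\infty((0,T);C^{m,\alpha})$, up to adding a
function of time to $p$.
\end{theorem}

By \eqref{eq:class}, this includes all the regularity asserted in \cite{R}.
In addition, the controls are continuous in time.

\begin{remark}
The hypothesis in \cite{R} is that $\bE\setminus\Lambda$ be simply-connected for
some $\Lambda\subset\omega$. As specified in \cite[Section~3.1]{R}, $\Lambda$ is
taken closed and contains a curve joining the two components of $\partial\E$.
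Thus \eqref{eq:cut} holds in that setting.

It also holds if $\omega$ contains an arbitrary set whose complement in $\bE$ is
simply-connected and locally path-connected. Indeed, put the origin in the
cavity. Then $\arg x$ has a continuous branch on the compact set
$\bE\setminus\omega$. Extend it to a continuous function $\vartheta$ on $\bE$.
The argument still has a continuous branch off the closed set
$\{x\in\bE \mid \operatorname{Re}(xe^{-i\vartheta(x)})\le0\}\subset\omega$.
\end{remark}

\subsection{Boundary controllability}

Let $\Omega$ be the interior of a Jordan curve $\Gamma$ with outward unit normal
$n_\Omega$, and let $\Gamma_{\rm c}\subset\Gamma$ be the controlled part. As in
\cite{R}, a boundary control result follows by restriction.

\begin{theorem}[Main result II of \cite{R}]\label{thm:boundary}
Suppose that $\Omega\subset\E$ and
$\Gamma\setminus\Gamma_{\rm c}\subset\partial\E$ for a domain $\E$ as above. Let
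$(u_0,B_0)$ and $(u_T,B_T)$ be restrictions to $\Omega$ of admissible states.
For every $T>0$, there are
$u,B,p\in C^0([0,T];C^{m-1,\alpha}(\overline\Omega))\cap
L^\infty((0,T);C^{m,\alpha}(\overline\Omega))$ such that
\[
  \cM(u,B)+\nabla p=0,\qquad \cI(u,B)=0,\qquad \nabla\cdot u=\nabla\cdot B=0
  \qquad\text{in }\Omega\times(0,T),
\]
$u\cdot n_\Omega=B\cdot n_\Omega=0$ on $\Gamma\setminus\Gamma_{\rm c}$, and
$(u,B)$ equals $(u_0,B_0)$ at $t=0$ and $(u_T,B_T)$ at $t=T$.
\end{theorem}

\begin{proof}
The open set $\R^2\setminus\overline\Omega$ is connected by the Jordan curve
theorem. So it contains a path $\gamma$ from the cavity to the unbounded
component of $\R^2\setminus\bE$. A loop in $\bE\setminus\gamma$ has the same
winding number about both ends of $\gamma$, namely zero. Hence
$\omega:=\bE\setminus\overline\Omega$ satisfies \eqref{eq:cut} with
$\Lambda:=\gamma\cap\bE$. Apply Theorem~\ref{thm:interior} and restrict to
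$\overline\Omega$, noting that $n_\Omega=n$ on $\Gamma\setminus\Gamma_{\rm c}$.
\end{proof}

\subsection{Earlier work and the present approach}

Flushing by a potential flow is Coron's return method for the Euler equations
\cite{C93,C96}; see Glass \cite{G} for three dimensions. These works are also
the source of two facts used below: a potential flow can be modulated freely in
time, and scaling and time reversal reduce the problem to small data.

For ideal MHD, Rissel and Wang \cite{RW} treated a rectangle, with an additional
bulk force in the induction equation. Kukavica, Novack and Vicol \cite{KNV}
removed that force when the magnetic flux vanishes. They embed the rectangle in
a longer periodic channel, truncate the magnetic field, expel it by a shear
flow, and then invoke the controllability of the Euler system. The idea of
expelling a truncated field into a longer channel is theirs.

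Curved walls and interior controls were handled by Rissel \cite{R}. He flushes
along a field in $Z(\E)$, as we do, but stays in $\E$. The magnetic field is
erased piece by piece, with a new nonlinear problem for each piece. This calls
for a bound on the distance travelled per step, a chain of smallness thresholds,
and an induction on the erased region. A vorticity control and a correction of
the cohomology component are also constructed. Kukavica and O\.za\'nski
\cite{KO} then obtained boundary controllability in Sobolev spaces in dimensions
two and three, with a simpler argument in the plane. It maps an extension of the
domain conformally to a periodic channel in order to find a flow expelling the
magnetic field, and is the closest precedent for our use of conformal
coordinates. Their proof relies on an existence theory by analytic approximation
and, for the velocity, on the controllability of the Euler system.

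The simplification here has two sources. First, the universal cover provides a
channel of unlimited length without any geometric construction, and one formula,
\eqref{eq:formula}, transfers a solution from there to $\E$. Second, on the cover
the vorticity leaves together with the magnetic field, including the vorticity
that the Lorentz force creates on the way. So the Euler stage of
\cite{KNV,R,KO} disappears.

The only nonlinear analysis left is one contraction argument, given in full. Like
those in \cite{RW,R}, it uses the curls of the Elsasser variables \cite{El}, a
cancellation in their source terms, and a weight in time. Apart from elementary
facts, we quote only the conformal mapping theorem for smooth doubly-connected
domains and local Schauder estimates. The cases left open in \cite{R}, such as
magnetic fields not orthogonal to $Z(\E)$, are not addressed.

\subsection{Organization}

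Section~\ref{sec:reduction} reduces Theorem~\ref{thm:interior} to the null
controllability of small states. The latter is proved in Section~\ref{sec:null},
whose last subsection contains the contraction argument.

\section{Small data suffice}\label{sec:reduction}

\begin{theorem}\label{thm:local}
There is $\delta>0$ with the following property. If $(u_0,B_0)$ is admissible and
$\|u_0\|_{m,\alpha}+\|B_0\|_{m,\alpha}<\delta$, then \eqref{eq:mhd} with $T=2$ has
a solution $u,B,p\in X^m(\bE)$ with controls $\xi,\eta\in X^{m-1}(\bE)$ such that
$(u,B)(\cdot,0)=(u_0,B_0)$ and all five functions vanish for $t\ge3/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Take $0<\epsilon\le T/4$ so small that Theorem~\ref{thm:local} applies to
$\epsilon(u_0,B_0)$ and to $-\epsilon(u_T,B_T)$. Mark the resulting solutions by
the superscripts $1$ and $2$, and extend them by zero to $t>2$. Both
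\begin{gather*}
  \big(\epsilon^{-1}u^1,\ \epsilon^{-1}B^1,\ \epsilon^{-2}p^1,\
       \epsilon^{-2}\xi^1,\ \epsilon^{-2}\eta^1\big)\big(x,t/\epsilon\big),\\
  \big(-\epsilon^{-1}u^2,\ -\epsilon^{-1}B^2,\ \epsilon^{-2}p^2,\
       \epsilon^{-2}\xi^2,\ \epsilon^{-2}\eta^2\big)\big(x,(T-t)/\epsilon\big)
\end{gather*}
solve \eqref{eq:mhd}. Their supports in time are disjoint, so their sum is a
solution. It joins $(u_0,B_0)$ to $(u_T,B_T)$.

For uniqueness, let $(u',B',p')$ be another solution with the same controls and
initial data. The differences $v:=u-u'$ and $b:=B-B'$ satisfy
\begin{align*}
  \partial_tv+(u\cdot\nabla)v-(B\cdot\nabla)b+\nabla(p-p')
     &=(b\cdot\nabla)B'-(v\cdot\nabla)u',\\
  \partial_tb+(u\cdot\nabla)b-(B\cdot\nabla)v
     &=(b\cdot\nabla)u'-(v\cdot\nabla)B'.
\end{align*}
Multiply by $v$ and $b$, add, and integrate. Since
$\int_\E B\cdot\nabla(v\cdot b)=0$ and $\nabla u',\nabla B'$ are bounded, we get
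$\frac{d}{dt}\int_\E(|v|^2+|b|^2)\le C\int_\E(|v|^2+|b|^2)$. Hence $v=b=0$ and
$\nabla p=\nabla p'$.
\end{proof}

\section{Null controllability of small states}\label{sec:null}

In this section the time interval is $[0,2]$.

\subsection{Setup on the universal cover}

\paragraph{The strip.}
Identify $\R^2$ with $\mathbb{C}$. For some $\ell>0$, there is a conformal map
$F$ from the annulus $\{e^{-\ell}<|\zeta|<1\}$ onto $\E$
\cite[Chapter~6, Section~5]{A}. It extends to a smooth diffeomorphism of the
closures \cite[Theorem~12.1]{B}. Therefore
\[
  \Pi\colon S:=\R\times[0,1]\to\bE,\qquad
  \Pi(y):=F(e^{i\ell y}),\qquad y=\theta+iq,
\]
is a smooth covering map. It is holomorphic in the interior and periodic in
$\theta$, and $\Pi'$ has no zeros.

We use $x=\Pi(y)$ as local coordinates on $S$. \emph{The operators
$\partial_1,\partial_2,\nabla,\np,\Delta$ on $S$ always refer to $x$}, and vector
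fields on $S$ are $\R^2$-valued functions, given by their components in these
coordinates. Thus $\cM$, $\cI$, \eqref{eq:idI} and \eqref{eq:idM} are the same on
$S$ as on $\E$. H\"older norms on $S$ are taken in the variable $y$, uniformly
over the strip. This causes no difficulty, because the derivatives in $x$ and in
$y$ are combinations of each other with smooth periodic coefficients. A field
$z$ is tangent to $\partial S$ if $z\cdot\nabla q=0$ there; this holds for
$z=\np f$ when $f$ is locally constant on $\partial S$. Its trajectories solve
$\dot\theta=z\cdot\nabla\theta$, $\dot q=z\cdot\nabla q$.

By the Cauchy--Riemann equations,
\[
  Q:=\nabla\theta=\np q .
\]
So $Q$ is curl-free, divergence-free and tangent to $\partial S$. As
$|Q|=1/|\Pi'|$, it is bounded and $c:=\min|Q|^2>0$. Being periodic, $q$ and $Q$
are also defined on $\bE$, and $Q\in Z(\E)$.

\paragraph{One sheet.}
Let $U:=\bE\setminus\Lambda$. By \eqref{eq:cut}, every loop in this relatively
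open set is contractible in $\bE$. Hence $\Pi$ has a smooth right inverse on $U$.
We fix one and thereby regard $U$ also as a relatively open subset of $S$.
Functions with compact support in $U$ are extended by zero to $\bE$ or to $S$, as
needed. Fix $\mu\in C^\infty(\bE)$ with $\supp\mu\subset U$ and $\mu=1$ on a
relative neighborhood of $\bE\setminus\omega$. Then choose $L>0$ such that
\[
  \supp\mu\subset\{|\theta|<L\},\qquad\text{and set}\qquad R:=[-L,L]\times[0,1].
\]

\paragraph{The data.}
A field $f\in C_*^{m,\alpha}(\bE)$ has no flux through closed curves, so it has
a stream function, which is constant on each boundary component. Subtracting a
constant and a multiple of $q$, we find $f=aQ+\np g$, where $g=0$ on $\partial\E$
and $|a|+\|g\|_{m+1,\alpha}\le C\|f\|_{m,\alpha}$. Since
$\int_\E\np g\cdot Q=\int_\E\nabla g\cdot\nabla q=0$, we have $a=0$ when $f$ is
orthogonal to $Q$. The data of Theorem~\ref{thm:local} thus have the form
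\begin{equation}\label{eq:data}
  \begin{gathered}
  u_0=aQ+\np\phi_0,\qquad B_0=\np\psi_0,\qquad
  \phi_0=\psi_0=0\text{ on }\partial\E,\\
  |a|+\|\phi_0\|_{m+1,\alpha}+\|\psi_0\|_{m+1,\alpha}\le C\delta .
  \end{gathered}
\end{equation}

\subsection{Flushing}

The following existence statement involves no controls. It is proved in
Section~\ref{sec:existence}.

\begin{theorem}\label{thm:free}
For each $N>0$ there is $C_N>0$ with the following property. Let
$\lambda\in C^\infty([0,2])$ satisfy $|\lambda|\le N$, and let
$\phi^{\rm in},\psi^{\rm in}\in C^{m+1,\alpha}(S)$ vanish on $\partial S$, with
\[
  d:=\|\phi^{\rm in}\|_{m+1,\alpha}+\|\psi^{\rm in}\|_{m+1,\alpha}\le1/C_N .
\]
Then there are $\phi,\psi\in X^{m+1}(S)$, vanishing on $\partial S$ and equal to
$\phi^{\rm in},\psi^{\rm in}$ at $t=0$, such that
$\partial_t\phi,\partial_t\psi\in X^m(S)$, $|\nabla\phi|\le C_Nd$, and the fields
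$V:=\lambda Q+\np\phi$ and $H:=\np\psi$ satisfy
\begin{equation}\label{eq:free}
  \partial_t\psi+V\cdot\nabla\psi=0,\qquad \curl\cM(V,H)=0
  \qquad\text{in }S\times[0,2].
\end{equation}
\end{theorem}

Put $M:=(4L+4)/c$ and $N:=2M+1$. We apply Theorem~\ref{thm:free} with
\[
  \lambda(t):=a+Mt,\qquad \phi^{\rm in}:=\mu\phi_0,\qquad
  \psi^{\rm in}:=\mu\psi_0 .
\]
By \eqref{eq:data}, we can fix $\delta>0$, independently of the data, so small
that the theorem applies and
\begin{equation}\label{eq:small}
  |(aQ+\np\phi)\cdot Q|\le1\qquad\text{in }S\times[0,2].
\end{equation}

\begin{lemma}\label{lem:flush}
In $R\times[1,2]$ one has $H=0$ and $\curl V=0$.
\end{lemma}

\begin{proof}
The field $V$ is bounded, Lipschitz in space and tangent to $\partial S$, so its
flow consists of homeomorphisms of $S$. Let $S_t$ be the image at time $t$ of
$S_0:=\{\theta<-L\}$. Initially, $\psi$ and $\curl V=-\Delta\phi$ vanish on $S_0$.
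By the first equation in \eqref{eq:free}, $\psi(\cdot,t)=0$ on $S_t$. As $S_t$ is
relatively open, $H(\cdot,t)=0$ there too. By the second equation and
\eqref{eq:idM}, $\curl V$ is then constant along the trajectories issued from
$S_0$. Thus $\curl V(\cdot,t)=0$ on $S_t$.

It remains to see that $R\subset S_t$ for $t\in[1,2]$. Along every trajectory,
\eqref{eq:small} gives
\[
  \dot\theta=V\cdot Q\ge Mt|Q|^2-1\ge(4L+4)t-1 .
\]
Hence $\theta(t)-\theta(0)\ge(2L+2)t^2-t>2L$ for $t\in[1,2]$. A trajectory lying
in $R$ at such a time must have started in $S_0$.
\end{proof}

\subsection{The controlled trajectory (conclusion of Theorem~\ref{thm:local})}

Fix $\beta\in C^\infty([0,2])$ with $\beta=1$ on $[0,1]$ and $\beta=0$ on
$[3/2,2]$.

\paragraph{Step 1. Switching off.}
We claim that
\[
  \cI(\beta V,\beta H)=0,\qquad \curl\cM(\beta V,\beta H)=0
  \qquad\text{in }R\times[0,2].
\]
For $t\le1$, this follows from \eqref{eq:free} and \eqref{eq:idI}. For $t\ge1$,
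both $\beta H$ and $\curl(\beta V)$ vanish in $R$ by Lemma~\ref{lem:flush}, and
the claim follows from the definition of $\cI$ and \eqref{eq:idM}.

The curl-free field $\cM(\beta V,\beta H)$ belongs to $X^{m-1}(R)$, and $R$ is
simply-connected. Taking line integrals from a fixed point of $R$, we obtain
$P\in X^m(R)$ such that
\begin{equation}\label{eq:rect}
  \cM(\beta V,\beta H)+\nabla P=0,\qquad \cI(\beta V,\beta H)=0
  \qquad\text{in }R\times[0,2].
\end{equation}

\paragraph{Step 2. Back to the domain.}
On $\bE\times[0,2]$, define
\begin{equation}\label{eq:formula}
  \begin{aligned}
    u&:=\beta\,\np\big(\lambda q+\mu\phi+(1-\mu^2)\phi_0\big),\\
    B&:=\beta\,\np\big(\mu\psi+(1-\mu^2)\psi_0\big),
  \end{aligned}
  \qquad\qquad p:=\beta(t-\tfrac12)\,\mu P,
\end{equation}
where $\beta$ is continued by $1$ to negative times. (The time factor in $p$ is
only cosmetic: it equals $1$ for $t\le3/2$, and $P=0$ for $t\ge3/2$, so
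$p=\mu P$.) Let the controls be the residuals
\[
  \xi:=\cM(u,B)+\nabla p,\qquad \eta:=\cI(u,B).
\]
All claims of Theorem~\ref{thm:local} can now be read off.
\begin{itemize}
  \item We have $u,B,p\in X^m(\bE)$ and $\partial_tu,\partial_tB\in X^{m-1}(\bE)$.
  Hence $\xi,\eta\in X^{m-1}(\bE)$.
  \item The stream functions in \eqref{eq:formula} are locally constant on
  $\partial\E$. So $u$ and $B$ are divergence-free and tangent to $\partial\E$.
  \item Near $\bE\setminus\omega$ we have $\mu=1$, and therefore
  $(u,B,p)=(\beta V,\beta H,P)$. By \eqref{eq:rect}, $\xi$ and $\eta$ vanish
  there. Thus $\xi=\mathbb{I}_\omega\xi$, $\eta=\mathbb{I}_\omega\eta$, and
  \eqref{eq:mhd} holds.
  \item At $t=0$ we have $\lambda=a$, $\phi=\mu\phi_0$ and $\psi=\mu\psi_0$. So
  $(u,B)(\cdot,0)=(u_0,B_0)$ by \eqref{eq:data}.
  \item For $t\ge3/2$, both $\beta$ and $P$ vanish, and so do $u,B,p,\xi,\eta$.
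  \qed
\end{itemize}

\begin{remark}
A magnetic control must be divergence-free and tangent to $\partial\E$. Here this
is automatic: by \eqref{eq:idI}, $\eta$ has a stream function that vanishes on
$\partial\E$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:free}}\label{sec:existence}

We first record two standard linear estimates in the form needed on the strip.

\begin{lemma}\label{lem:linear}
\textup{(a)} Let $k\ge0$ and $g\in C^{k,\alpha}(S)$. The problem $-\Delta f=g$,
$f|_{\partial S}=0$, has exactly one bounded solution $f=:\cD g$, and
\[
  \|\cD g\|_\infty\le C\|g\|_\infty,\qquad
  \|\cD g\|_{k+2,\alpha}\le C\|g\|_{k,\alpha}.
\]
In particular, $\cD$ maps $X^k(S)$ to $X^{k+2}(S)$.

\textup{(b)} Let $z\in X^m(S)$ be tangent to $\partial S$, and let
$0\le k\le m-1$, $f_0\in C^{k,\alpha}(S)$ and $g\in X^k(S)$. The solution of
$\partial_tf+z\cdot\nabla f=g$, $f(0)=f_0$, lies in $X^k(S)$, and
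\[
  \|f(t)\|_{k,\alpha}\le
  C\Big(\|f_0\|_{k,\alpha}+\int_0^t\|g(s)\|_{k,\alpha}\,ds\Big),
\]
where $C$ depends on $z$ only through a bound for $\sup_t\|z(t)\|_{m,\alpha}$.
The solution is understood along characteristics, and is of class $C^1$ when
$k\ge1$.
\end{lemma}

\begin{proof}
(a) In the variable $y$, the equation is
$-(\partial_\theta^2+\partial_q^2)f=\tilde g:=|\Pi'|^2g$. The Green function of
the straight strip is positive, with integral $q(1-q)/2$. It provides a solution
with $|f|\le q(1-q)\|\tilde g\|_\infty/2$. The local Schauder estimates up to a
flat boundary \cite[Chapter~6]{GT} give
\[
  \|f\|_{C^{k+2,\alpha}(\{|\theta-\theta_0|\le1\})}\le
  C\big(\|f\|_\infty+\|\tilde g\|_{C^{k,\alpha}(\{|\theta-\theta_0|\le2\})}\big),
\]
with $C$ independent of $\theta_0$ by translation invariance. This proves the
estimates. For uniqueness, a bounded harmonic function vanishing on $\partial S$
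extends to the plane by odd reflections, and is zero by Liouville's theorem.

(b) Let $\Phi(y,t,s)\in S$ be the position at time $s$ of the trajectory of $z$
that passes through $y$ at time $t$. By Gr\"onwall's inequality, $\Phi$ is
uniformly Lipschitz, and its $y$-derivatives of orders $1,\dots,m$ are bounded in
terms of $\sup_t\|z(t)\|_{m,\alpha}$. Composition with $\Phi(\cdot,t,s)$ is
therefore bounded on $C^{k,\alpha}(S)$. The claims follow from
\[
  f(y,t)=f_0(\Phi(y,t,0))+\int_0^tg(\Phi(y,t,s),s)\,ds . \qedhere
\]
\end{proof}

\paragraph{Step 1. The iteration map.}
For vector fields $v$ and $z$, one has
\begin{equation}\label{eq:G}
  \curl\big((v\cdot\nabla)z\big)=v\cdot\nabla(\curl z)+G(v,z),\qquad
  G(v,z):=\sum_{l=1}^2\big(\partial_1v_l\,\partial_lz_2
     -\partial_2v_l\,\partial_lz_1\big).
\end{equation}
The form $G$ is bilinear, and $G(z,z)=(\nabla\cdot z)(\curl z)$. To a pair
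$j=(j^+,j^-)\in X^{m-1}(S)$ we associate the fields
\[
  z^\pm:=\lambda Q+\np\cD j^\pm\in X^m(S).
\]
They are divergence-free and tangent to $\partial S$, and $\curl z^\pm=j^\pm$.
Define $\cF(j):=J\in X^{m-1}(S)$ by solving
\begin{equation}\label{eq:iter}
  \partial_tJ^\pm+z^\mp\cdot\nabla J^\pm=-G(z^\mp,z^\pm),\qquad
  J^\pm(0)=-\Delta(\phi^{\rm in}\pm\psi^{\rm in}).
\end{equation}

\paragraph{Step 2. A fixed point.}
Below, $C$ and $A$ depend only on $N,m,\alpha$ and $\Pi$. Assume that $d\le1$ and
$\sup_t\|j(t)\|_{m-1,\alpha}\le1$, so that $\|z^\pm(t)\|_{m,\alpha}\le C$. We have
$G(z^\mp,z^\pm)=G(z^\mp-z^\pm,z^\pm)$, and the large term $\lambda Q$ cancels in
$z^\mp-z^\pm$. Hence $\|G(z^\mp,z^\pm)\|_{m-1,\alpha}\le C\|j\|_{m-1,\alpha}$ at
each time, and Lemma~\ref{lem:linear} yields
\begin{equation}\label{eq:high}
  \|J(t)\|_{m-1,\alpha}\le Ad+A\int_0^t\|j(s)\|_{m-1,\alpha}\,ds .
\end{equation}
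Let $\hat\jmath$ be a second such pair, with associated $\hat z^\pm$ and $\hat J$.
Then $J-\hat J$ vanishes at $t=0$, and
\[
  (\partial_t+z^\mp\cdot\nabla)(J^\pm-\hat J^\pm)
  =-(z^\mp-\hat z^\mp)\cdot\nabla\hat J^\pm
   -G(z^\mp-\hat z^\mp,z^\pm)-G(\hat z^\mp,z^\pm-\hat z^\pm).
\]
Here $\|z^\pm-\hat z^\pm\|_{1,\alpha}\le C\|j-\hat\jmath\|_{0,\alpha}$. Moreover,
$\|\hat J\|_{1,\alpha}\le C$ by \eqref{eq:high}, because $m\ge2$. After enlarging
$A\ge1$, Lemma~\ref{lem:linear} with $k=0$ gives
\begin{equation}\label{eq:low}
  \|(J-\hat J)(t)\|_{0,\alpha}\le
  A\int_0^t\|(j-\hat\jmath)(s)\|_{0,\alpha}\,ds .
\end{equation}

Suppose now that $Ade^{2A}\le1$, and consider
\[
  Y:=\big\{j\in X^{m-1}(S)\;\big|\;\|j(t)\|_{m-1,\alpha}\le Ade^{At}
  \text{ for all }t\in[0,2]\big\}
\]
with the distance $\sup_te^{-2At}\|(j-\hat\jmath)(t)\|_{0,\alpha}$. This space is
nonempty, and it is complete because H\"older bounds pass to uniform limits. By
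\eqref{eq:high}, $\cF$ maps $Y$ into itself. By \eqref{eq:low}, it has Lipschitz
constant at most $1/2$. Let $j\in Y$ be its fixed point.

\paragraph{Step 3. The equations.}
Set $\phi:=\frac12\cD(j^++j^-)$ and $\psi:=\frac12\cD(j^+-j^-)$, so that
$z^\pm=V\pm H$. By Lemma~\ref{lem:linear}(a), these functions lie in
$X^{m+1}(S)$, vanish on $\partial S$ and have the required initial values, and
$|\nabla\phi|\le Cd$. Equation \eqref{eq:iter} with $J=j$ shows that
$\partial_tj\in X^{m-2}(S)$. As $\cD$ is bounded for the sup norm, it commutes
with $\partial_t$, and so $\partial_t\phi,\partial_t\psi\in X^m(S)$.

By \eqref{eq:G} and \eqref{eq:iter}, both fields
\[
  \partial_tz^\pm+(z^\mp\cdot\nabla)z^\pm=\cM(V,H)\pm\cI(V,H)
\]
are curl-free. Therefore $\curl\cM(V,H)=0$ and $\curl\cI(V,H)=0$. By
\eqref{eq:idI}, the latter says that the bounded function
$\partial_t\psi+V\cdot\nabla\psi$ is harmonic. It vanishes on $\partial S$, where
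$\psi=0$ and $V$ is tangential. So it is zero by Lemma~\ref{lem:linear}(a), and
\eqref{eq:free} holds. This proves Theorem~\ref{thm:free} with
$C_N:=\max\{C,Ae^{2A}\}$, and with it Theorems~\ref{thm:local},
\ref{thm:interior} and~\ref{thm:boundary}. \qed

\end{document}
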